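\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\bf Space-time inversion in one frame implies special relativity precisely up to spin one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proposed to build special relativity on one postulate, the space-time inversion $\varphi(-\vec x,-t)\leftrightarrow\chi(\vec x,t)$ that turns a particle into its antiparticle. We determine how far this is possible for massive free fields with finitely many components. We work in a single inertial frame. We assume rotation invariance, one energy band, a finite signal speed, and a completeness condition obeyed by every canonical wave equation. To the inversion we add its sign, a single matrix inequality which for bosons says that a static source is attracted by its inverted image. If no spin exceeds 1, these assumptions force Lorentz covariance, for any number of multiplets. If some spin exceeds 1 they do not, and we classify all the exceptions. For one multiplet of spin $j$ the solutions form a real vector space of dimension $\lfloor(2j-1)^2/4\rfloor$, in which only the origin is relativistic. For $j=3/2$ we write the whole family as a local wave equation. We also show that the sign cannot be omitted at spin 1.
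\end{abstract}

\section{Motivation and questions}

The CPT theorem deduces a symmetry between particles and antiparticles from Lorentz invariance. Ni [1] proposed to reverse the deduction. He splits the wave function into two coupled parts, as Feshbach and Villars did [2], and demands invariance under
\begin{equation}\label{ni}
\varphi(-\vec x,-t)\longrightarrow\chi(\vec x,t),\qquad
\chi(-\vec x,-t)\longrightarrow\varphi(\vec x,t).
\end{equation}
After choosing one kinetic term for spin 0 and another for spin $1/2$, he obtains the Klein-Gordon (KG) and Dirac equations. He concludes that no further relativistic postulate is needed. These two examples leave three questions open:

\medskip\noindent
a. Does the inversion force Lorentz covariance if the kinetic term is not chosen in advance?\\
b. Does the answer depend on the spin?\\
c. If there are exceptions, what are all of them?
\medskip

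Earlier work offers two lessons. The first is that locality controls the dispersion law. Borchers and Buchholz [3] and Bros and Epstein [4] proved that locality, with positive energy in all frames, makes the mass shells Lorentz invariant. Recent papers bound the dispersion law in Lorentz-breaking states [5]. However, the shape of the shell does not determine how the spin components are localized, and Lorentz covariance concerns this as well.

The second lesson is that the inversion comes with a sign. In a relativistic theory, CPT combined with a half-turn is the modular conjugation of a wedge [6], and so has a positivity property [7]. Conversely, Buchholz, Summers, Dreyer and Florig derived Poincar\'e covariance from the geometric action of these conjugations [8,9]. For one-component generalized free fields, Gaier and Yngvason showed that geometric modular action, wedge duality and Lorentz covariance are equivalent in four dimensions [10]. These are the closest earlier results. They impose their conditions on the wedges of all inertial frames, whereas Ni's proposal allows only one frame.

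We keep one frame and use the positivity at just one complex momentum. The answer to questions a and b is that Lorentz covariance follows exactly when no spin exceeds 1 (Theorem 1 and Theorem 2). The answer to question c is an explicit finite list of real parameters (Theorem 2). The main tool is a factorization along a line of momenta, a matrix version of the one used in Refs.~[10,11].

\section{Finite signal speed and the mass shell}

\subsection{Fields in one frame}

Put $\hbar=1$. Let $\psi$ be a free charged field with $N$ components. It is determined by the two-point functions
\begin{align}
\langle\psi_a(\vec x,t)\psi_b^\dagger(0)\rangle&=\int\frac{d^3p}{(2\pi)^3\,2E}\,M^+_{ab}(\vec p)\,e^{i(\vec p\cdot\vec x-Et)},\\
\langle\psi_b^\dagger(0)\psi_a(\vec x,t)\rangle&=\int\frac{d^3p}{(2\pi)^3\,2E}\,M^-_{ab}(\vec p)\,e^{-i(\vec p\cdot\vec x-Et)}.
\end{align}
The matrices $M^\pm\ge0$ describe particles and antiparticles. They are continuous, polynomially bounded and not both zero. Here and below, $\ge0$ means Hermitian and positive semidefinite. We assume:

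\medskip\noindent
(A1) \emph{One band.} $E$ is a continuous, polynomially bounded, nonconstant function of $|\vec p\,|$ with a positive lower bound.

\noindent
(A2) \emph{Rotation invariance.} $M^\pm(R\vec p)=D(R)M^\pm(\vec p)D(R)^\dagger$ for a unitary representation $D$ of $SU(2)$, with generators $\vec J$.

\noindent
(A3) \emph{Finite signal speed.} For some finite $v$, the bracket $\psi_a(\vec x,t)\psi_b^\dagger(0)-\sigma\psi_b^\dagger(0)\psi_a(\vec x,t)$ vanishes when $|\vec x|>v|t|$. The statistics $\sigma=\pm1$ is left open.

\subsection{The dispersion law}

This step is elementary for free fields, and its much deeper counterpart for interacting fields is in Refs.~[3,4]. Define Hermitian matrices $A(\vec p)$, $B(\vec p)$ by $M^+(\vec p)=A+EB$ and $\sigma M^-(-\vec p)=A-EB$. The spatial Fourier transform of the bracket is
\begin{equation}
C(t)=B\cos Et-iA\,\frac{\sin Et}{E}.
\end{equation}
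By (A3), all time derivatives of the bracket at $t=0$ are supported at $\vec x=0$. Hence $E^{2k}A$ and $E^{2k}B$ are polynomials for all $k\ge0$.

Let $g$ be a nonzero entry of $A$ or $B$. Then $E^2$ is rational, and every power of its reduced denominator divides $g$. So $E^2$ is a polynomial, of degree $n\ge1$ in $\vec p^{\,2}$. Next, $g\cos Et$ is an entry of $[C(t)+C(-t)]/2$ or of $i[\dot C(t)+\dot C(-t)]/2$. It is therefore of exponential type, by the Paley-Wiener theorem. Along a suitable complex ray it grows like $\exp({\rm const}\,|\vec p\,|^n)$, so $n=1$. Thus
\begin{equation}
E^2=c^2\vec p^{\,2}+m^2c^4,\qquad c,m>0.
\end{equation}

We set $c=m=1$ and introduce a polynomial matrix on the complex mass shell:
\begin{equation}
M(p)=A(\vec p)+p_0B(\vec p),\qquad p\in Q=\{(p_0;\vec p)\in\mathbb C^4:\ p_0^2=\vec p^{\,2}+1\}.
\end{equation}
It satisfies $M(E;\vec p)=M^+(\vec p)$ and $M(-E;-\vec p)=\sigma M^-(\vec p)$. With the notation $Y^\sharp(p)=Y(\bar p)^\dagger$ we have $M^\sharp=M$. A polynomial identity valid on the upper real sheet holds on all of $Q$. In particular, $M$ is covariant under complex rotations.

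Conversely, take a rotation covariant polynomial $M\ne0$ with $M\ge0$ on the upper sheet and $\sigma M\ge0$ on the lower one. It defines a field obeying (A1)--(A3), since its bracket is $M(i\partial)$ applied to the KG commutator function.

\subsection{Completeness}

Our last assumption is:

\medskip\noindent
(A4) \emph{Completeness.} $M(p)$ has the same rank $r$ at all points of $Q$.
\medskip

\noindent
It excludes fields such as $(\partial_t^2+2)\Phi$, where $\Phi$ is a KG field that cannot be recovered locally from it. Every Lorentz covariant field obeys (A4), because the complex Lorentz group is transitive on $Q$.

So does every canonical wave equation. By this we mean that $i\partial_t\psi=H(-i\nabla)\psi$ with $H$ polynomial, and that the equal-time bracket $B$ has constant nonzero determinant. The KG and Dirac equations of Ref.~[1] are of this kind. For such an equation $A=HB$ and $H^2=E^2$, so $M=(p_0+H)B$.

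On the connected set $p_0\ne0$, the matrix $(p_0+H)/2p_0$ is a projector, and $p_0\to-p_0$ exchanges it with its complement. Its rank is thus $N/2$. At $p_0=0$ we have $H^2=0$. Applying $\vec p\cdot\nabla_p$ to $H^2=\vec p^{\,2}+1$ gives $\{H,\vec p\cdot\nabla_pH\}=-2$ there. Hence $\ker H={\rm im}\,H$, and the rank is again $N/2$.

\section{Space-time inversion and its sign}

\subsection{The symmetry}

The inversion sends $\psi(\vec x,t)$ to $\eta\psi(-\vec x,-t)$ and reverses the order of operators. In Eq.~(\ref{ni}), $\eta$ exchanges $\varphi$ and $\chi$. We allow any unitary $\eta$ that commutes with $D$ and has $\eta^2=1$. Invariance means $M^-=\eta M^+\eta$, that is,
\begin{equation}
M(-p)=\sigma\,\eta M(p)\eta.\tag{P1}
\end{equation}

\subsection{The sign}

Combine the inversion with a half-turn about the third axis, and put $\rho=e^{-i\pi J_3}\eta$. We require
\begin{equation}
M(q)\rho\ge0\qquad\text{at the single point}\quad q=(0;0,0,i).\tag{P2}
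\end{equation}

This condition has a static meaning. The static response function $G(\vec x)$ has Fourier transform $i\int_0^\infty C(t)\,dt=A/E^2$. Let $\xi(\vec x)$ be a smooth source with compact support in $x_3>0$. Its inverted image is $\xi'(\vec x)=\rho\,\xi(x_1,x_2,-x_3)$. The integral over $p_3$ picks up the pole at $i\mu$, where $\mu=(1+p_\perp^2)^{1/2}$, and gives
\begin{equation}\label{static}
\iint\xi^\dagger(\vec x)\,G(\vec x-\vec y)\,\xi'(\vec y)
=\int\frac{d^2p_\perp}{(2\pi)^2\,2\mu}\,\hat\xi^\dagger\,M(0;p_\perp,i\mu)\rho\,\hat\xi .
\end{equation}
Here $\hat\xi=\int e^{-ip_\perp\cdot x_\perp-\mu x_3}\xi(\vec x)\,d^3x$.

For bosons the interaction energy is $-2$ times the real part of Eq.~(\ref{static}). Moving the image away by a distance $L$ multiplies the integrand by $e^{-\mu L}$. So positivity of Eq.~(\ref{static}) means that a source and its image attract, a familiar consequence of reflection positivity [12]. Concentrating $\hat\xi$ at $p_\perp=0$ shows that this positivity implies (P2). The converse is proved in section 5.

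Both of Ni's equations obey (P1) and (P2). For the KG equation in the variables $(\varphi,\chi)$,
\[
M=\frac14\binom{1+p_0}{1-p_0}(1+p_0,\ 1-p_0),\qquad
M(q)\rho=\frac14\begin{pmatrix}1&1\\1&1\end{pmatrix}\ge0 .
\]
For the Dirac equation, $M=p_0+\vec\alpha\cdot\vec p+\beta$ and $\eta=\gamma_5$. Then $\rho=-i\alpha_3$ and $M(q)\rho=1+i\alpha_3\beta\ge0$.

\subsection{What is to be derived}

Two fields are \emph{locally equivalent} if $\psi'=P(i\partial)\psi$ and $\psi=P'(i\partial)\psi'$ with polynomial matrices $P,P'$. In terms of two-point functions,
\begin{equation}
M'=PMP^\sharp,\qquad P'PM=M .
\end{equation}
They then describe one theory in different variables, and $M,M'$ have equal rank at each point.

We call $\psi$ \emph{relativistic} if it is locally equivalent to a field with
\begin{equation}\label{cov}
M'(\Lambda p)=D'(\Lambda)M'(p)D'(\Lambda)^\dagger
\end{equation}
for some finite-dimensional representation $D'$ of the real group $SL(2,\mathbb C)$. We do not require $D'$ to be related to $D$. The exceptions found below therefore cannot be removed by redefining the rotations.

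\section{The amplitude along a line of momenta}

In this section we use only (A1)--(A4). Put $p(\theta)=(\cosh\theta;0,0,\sinh\theta)$ and write $M(\theta)=M(p(\theta))$. Real $\theta$ describes particles, and $\theta+i\pi$ describes antiparticles. The point $q$ lies halfway, at $\theta=i\pi/2$.

An \emph{amplitude} is an $N\times r$ matrix $F(\theta)$, a Laurent polynomial in $\zeta=e^{\theta/2}$, such that
\begin{equation}\label{fact}
M(\theta)=F(\theta)F^\sharp(\theta),\qquad F^\sharp(\theta)=F(\bar\theta)^\dagger .
\end{equation}
By (A4), an amplitude has rank $r$ at every complex $\theta$.

\medskip\noindent
(a) \emph{An amplitude exists.} The ring $\mathbb C[\zeta,\zeta^{-1}]$ is a principal ideal domain. By (A4), the Smith form of $M$ has $r$ invertible diagonal entries and no other nonzero entries. Hence $M=VV'$, where the $N\times r$ matrix $V$ has a left inverse $L$ over this ring. From $M=VLM$ and $M^\sharp=M$ we get $M=V(LML^\sharp)V^\sharp$.

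For large $k$, $\zeta^{2k}LML^\sharp$ is a square matrix polynomial that is $\ge0$ for real $\zeta$. The matrix Fej\'er-Riesz theorem states that any such polynomial equals $F_1F_1^\sharp$ for a square matrix polynomial $F_1$ (see Ref.~[13]). Take $F=\zeta^{-k}VF_1$.

\medskip\noindent
(b) \emph{It is unique up to a constant unitary factor on the right.} Let $F,F'$ be amplitudes. For real $\theta$, Eq.~(\ref{fact}) gives $F'=FW$ with $W(\theta)$ unitary. By the Smith form, $F$ has a left inverse over the ring, so $W$ is a Laurent polynomial. It is bounded for $0<\zeta<\infty$, and is therefore constant.

\medskip\noindent
(c) \emph{It respects the rotations of the line.} The matrix $M(0)$ commutes with $D$. Hence
\begin{equation}
D(R)F(0)=F(0)d(R)
\end{equation}
defines a unitary representation $d$ on $\mathbb C^r$, with generators $\vec S$. This is the \emph{spin content} of the particles. If $R\hat z=\pm\hat z$, then $D(R)F(\pm\theta)$ is again an amplitude. Using (b) and evaluating at $\theta=0$, we find
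\begin{equation}\label{axial}
D(R)F(\pm\theta)=F(\theta)d(R).
\end{equation}

For any direction $\vec n=R\hat z$, the function
\begin{equation}\label{Fn}
F_{\vec n}(\theta)=D(R)F(\theta)d(R)^{-1}
\end{equation}
is an amplitude on the line $(\cosh\theta;\vec n\sinh\theta)$. By (b) it is the only one with the value $F(0)$ at rest.

\section{The passage to the antiparticle, spin and statistics}

The substitution $\zeta\to-\zeta$ leaves $M$ unchanged. So $F(\theta+2\pi i)=F(\theta)\Sigma$, with $\Sigma$ a constant unitary matrix and $\Sigma^2=1$. For real $\theta$ this gives
\begin{equation}
M(\theta+i\pi)=F(\theta+i\pi)\,\Sigma\,F(\theta+i\pi)^\dagger .
\end{equation}
Since $\sigma M\ge0$ on the lower sheet and $F$ is injective, $\Sigma=\sigma$.

Now use (P1) and $p(\theta+i\pi)=-p(\theta)$. They show that $\eta F(\theta+i\pi)$ is an amplitude. Hence $F(\theta+i\pi)=\eta F(\theta)W$ with $W$ constant and unitary. Inserting this into $M(q)=F(i\pi/2)F(-i\pi/2)^\dagger$ and using Eq.~(\ref{axial}), we get
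\begin{equation}\label{sign}
\rho\,[M(q)\rho]\,\rho^\dagger=F(-i\pi/2)\;e^{-i\pi S_3}W\;F(-i\pi/2)^\dagger .
\end{equation}
Thus (P2) says that the unitary matrix $e^{-i\pi S_3}W$ is positive, so that it equals 1. We have found
\begin{equation}\label{twist}
F(\theta+i\pi)=\eta\,F(\theta)\,e^{i\pi S_3}.
\end{equation}
Applying Eq.~(\ref{twist}) twice gives
\begin{equation}\label{ss}
\sigma=e^{2\pi iS_3}.
\end{equation}
This is the normal connection between spin and statistics, obtained without boosts. For its derivation from modular covariance see Ref.~[14]. Conversely, Eqs.~(\ref{twist}) and (\ref{ss}) give $M(\theta+i\pi)=\sigma\eta M(\theta)\eta$, hence (P1), and they give (P2) by Eq.~(\ref{sign}).

We can now see why one point suffices in (P2). Let $p\in Q$ have $p_\perp$ real, $p_0$ and $p_3$ imaginary, and ${\rm Im}\,p_3>0$. Then $\bar p=-Rp$, where $R$ is the half-turn, so $M(p)^\dagger=\sigma\rho M(p)\rho^\dagger$. Eqs.~(\ref{axial}) and (\ref{ss}) give $M\rho^2=\sigma M$. Together these show that $M(p)\rho$ is Hermitian. Its rank is constant, and the set of such $p$ is connected and contains $q$. Hence $M(p)\rho\ge0$ on the whole set. In particular, Eq.~(\ref{static}) is nonnegative for every source.

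\section{The hidden phase of a particle at rest}

The amplitudes (\ref{Fn}) are analytic along each line. They need not fit together analytically at $\vec p=0$, where the lines meet. We now measure this failure.

\subsection{Axial and regular functions}

Let $Y(\theta)$ be analytic near 0, with values in the linear maps between two representations of $SU(2)$. We call $Y$ \emph{axial} if it obeys the analogue of Eq.~(\ref{axial}). It then extends to a rotation covariant function of $\vec p$, as in Eq.~(\ref{Fn}).

Decompose the space of linear maps into irreducible pieces, of spins $l_\alpha$. Let $T_\alpha$ be the vector of weight zero in a piece of integer spin. A half-turn reversing $\hat z$ multiplies $T_\alpha$ by $(-1)^{l_\alpha}$. Hence
\[
Y(\theta)=\sum_\alpha y_\alpha(\theta)T_\alpha,\qquad y_\alpha(-\theta)=(-1)^{l_\alpha}y_\alpha(\theta).
\]
The extension of $Y$ is
\begin{equation}\label{ext}
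\sum_\alpha\frac{y_\alpha(\theta)}{\sinh^{l_\alpha}\theta}\,T_\alpha(\vec p),
\end{equation}
where $T_\alpha(\vec p)$ is a homogeneous harmonic polynomial of degree $l_\alpha$.

We call $Y$ \emph{regular} if its extension is analytic at $\vec p=0$. This holds if and only if $y_\alpha=O(\theta^{l_\alpha})$ for all $\alpha$. For sufficiency, note that the ratio in Eq.~(\ref{ext}) is then even in $\theta$, and so analytic in $\vec p^{\,2}$. For necessity, note that a Taylor polynomial of degree below $l$ contains no harmonic of order $l$.

We shall use three consequences.

\medskip\noindent
(i) Products, adjoints $\sharp$ and exponentials of regular functions are regular. A regular $Y$ that is injective at 0 has the regular left inverse $(Y^\sharp Y)^{-1}Y^\sharp$.

\noindent
(ii) An axial function that vanishes to order $\max l_\alpha$ at 0 is regular.

\noindent
(iii) Suppose $Y$ is a Laurent polynomial in $e^\theta$, and both $Y(\theta)$ and $Y(\theta+i\pi)$ are regular. Then $Y$ extends to a rotation covariant polynomial on $Q$. Indeed, each ratio in Eq.~(\ref{ext}) is an even Laurent polynomial, hence a polynomial in $\cosh\theta=p_0$.

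\subsection{The normal form}

Rotations act on the Hermitian $r\times r$ matrices by conjugation with $d$. Let $\mathcal T_l$ be the real space of those of spin $l$ that commute with $S_3$. If $j_{\max}$ is the largest spin in $d$, the largest $l$ that occurs is $l_0=2j_{\max}$. Define the finite-dimensional real vector space
\begin{equation}\label{X}
\mathcal X_d=\Bigl\{X(\theta)=\sum_{k\ge1}\theta^kX_k:\quad X_k\in\mathcal T_{k+2}\oplus\mathcal T_{k+4}\oplus\cdots\Bigr\}.
\end{equation}
We claim that there is exactly one $X\in\mathcal X_d$ such that, near $\theta=0$,
\begin{equation}\label{normal}
F(\theta)=f(\theta)\,e^{iX(\theta)}\qquad\text{with $f$ regular}.
\end{equation}
We call $X$ the \emph{hidden phase}.

For existence, start on the upper sheet near rest with
\[
f=MF(0)\,[F(0)^\dagger MF(0)]^{-1/2}.
\]
This function is covariant and analytic in $\vec p$, and it equals $F(0)$ at rest. Since $M$ has rank $r$, we have $ff^\dagger=M$. So $F=f\Delta$, where $\Delta$ is axial, unitary for real $\theta$, and $\Delta(0)=1$.

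Suppose now that $F=f\Delta e^{iX}$ with $f$ regular, $X\in\mathcal X_d$, and $\Delta=1+i\theta^kZ+O(\theta^{k+1})$ axial and unitary. We have just obtained this for $k=1$, with $X=0$. The matrix $Z$ lies in the sum of the $\mathcal T_l$ with $l\equiv k\pmod 2$. Split it as $Z'+Z''$, with $l\le k$ in $Z'$ and $l>k$ in $Z''$. Replace $f$ by the regular function $fe^{i\theta^kZ'}$, and $X$ by $X+\theta^kZ''$. The new $\Delta$ is $1+O(\theta^{k+1})$. After finitely many steps $\Delta$ is regular by (ii), and we absorb it into $f$.

For uniqueness, let $fe^{iX}=f'e^{iX'}$. By (i), $e^{iX'}e^{-iX}$ is regular. If $k$ is the first order at which $X$ and $X'$ differ, this function is $1+i\theta^k(X'_k-X_k)+\cdots$. The displayed coefficient contains only spins $l>k$, which contradicts regularity.

In particular, $F$ is regular if and only if $X=0$. Once $d$ is fixed, the remaining freedom is $F\to FW$ with $W$ unitary and commuting with $d$. It changes $X$ into $W^{-1}XW$.

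\section{Derivation of special relativity}

(a) \emph{The hidden phase determines the field.} Let $\psi$ and $\psi'$ obey (A1)--(A4), (P1) and (P2), with the same $d$ and the same $X$. By Eq.~(\ref{ss}) they have the same statistics. Consider the axial function $M_\times=F'F^\sharp$. Near $\theta=0$ it equals $f'f^\sharp$, so it is regular. Eqs.~(\ref{twist}) and (\ref{ss}) give
\[
M_\times(\theta+i\pi)=\sigma\,\eta'M_\times(\theta)\eta .
\]
Thus $M_\times$ is a Laurent polynomial in $e^\theta$, and $M_\times(\theta+i\pi)$ is regular too. By (iii), $M_\times$ is a covariant polynomial on $Q$.

Because $M$ has constant rank, its cokernel and image are projective modules over the ring of polynomials on $Q$. Its image and kernel are therefore direct summands, and there is a polynomial matrix $\Gamma$ with $M\Gamma M=M$. Averaging over $SU(2)$ makes $\Gamma$ covariant.

On the line, $M\Gamma M=M$ means $F^\sharp\Gamma F=1$. So $P=M_\times\Gamma$ satisfies $PF=F'$. In the same way we find $P'$ with $P'F'=F$. Hence $M'=PMP^\sharp$ and $P'PM=M$ on the line, and by covariance on $Q$. The two fields are locally equivalent through rotation covariant operators.

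\medskip\noindent
(b) \emph{A field with $X=0$ is relativistic.} Extend $d$ holomorphically to $SL(2,\mathbb C)$, and put
\begin{equation}\label{weinberg}
M_0(p)=d(p_0+\vec p\cdot\vec\tau),
\end{equation}
where $\vec\tau$ are the Pauli matrices. This is a sum of Weinberg's $(j,0)$ fields [15]. It obeys Eq.~(\ref{cov}), with $D'$ extending $d$. Its amplitude $e^{\theta S_3}$ is invertible and regular, and satisfies Eq.~(\ref{twist}) with $\eta=1$. So it obeys all our assumptions and has $X=0$. By (a), every field with spin content $d$ and $X=0$ is locally equivalent to it.

\medskip\noindent
(c) \emph{A relativistic field has $X=0$.} Let $M=P'M'P'^\sharp$ with $M'$ as in Eq.~(\ref{cov}), and let $\vec K$ be the boost generators of $D'$. At rest, write $M'=F'_0F_0'^\dagger$, where $F'_0$ has $r$ columns. Each $\vec n\cdot\vec K$ is diagonalizable with eigenvalues in $\frac12\mathbb Z$. Hence $P'(p)e^{\theta\vec n\cdot\vec K}F'_0$ is an amplitude of $M$ on the line with direction $\vec n$.

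Its value at rest does not depend on $\vec n$. We may multiply $F'_0$ by a unitary matrix so that this value is $F(0)$. The uniqueness in section 4 then gives
\begin{equation}\label{boost}
F_{\vec n}(\theta)=P'(p)\,e^{\theta\vec n\cdot\vec K}F'_0 .
\end{equation}
The right side is analytic in $\vec p$ at 0. So $F$ is regular, and $X=0$.

\medskip\noindent
(d) \emph{There is no hidden phase up to spin 1.} The space (\ref{X}) involves only $l\ge3$. If $j_{\max}\le1$, then $l_0\le2$ and $\mathcal X_d=0$.

\medskip
We have proved the following.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\psi$ obey (A1)--(A4), (P1) and (P2) in one inertial frame. Then its spin and statistics are normally connected, and it is relativistic if and only if its hidden phase vanishes. If no particle has spin above 1, then $\psi$ is relativistic. In that case it is locally equivalent to the field (\ref{weinberg}), and the given rotations are those of the Lorentz group.}
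\medskip

The postulate asks for nothing that relativity does not supply. On a representation $(j_1,j_2)$, with rotation generators $\vec J$,
\begin{equation}\label{cpt}
e^{i\pi\vec n\cdot\vec K}=(-1)^{2j_2}\,e^{i\pi\vec n\cdot\vec J}.
\end{equation}
So the amplitude $e^{\theta K_3}F(0)$ of any covariant field obeys Eq.~(\ref{twist}), with $\eta=(-1)^{2j_2}$.

\section{The exceptions beyond spin one}

Fix a spin content $d$ in which $\sigma=e^{2\pi iS_3}$ is a scalar, and let $j_{\max}>1$.

\medskip\noindent
(a) \emph{Every $X\in\mathcal X_d$ occurs.} The function $s=\sinh2\theta$ is an odd local coordinate at $\theta=0$, and it has period $i\pi$. Let $u(s)$ be the Taylor polynomial of $e^{iX}$ in $s$, of degree $l_0$. Put
\begin{equation}\label{constr}
F(\theta)=\binom{u(s)}{s^{2l_0}\cdot1}\,e^{\theta S_3},\qquad D=d\oplus d,\qquad\eta=1 .
\end{equation}
This function is axial and obeys Eq.~(\ref{twist}). It is injective for all $\theta$, since $u(0)=1$. As $X$ commutes with $S_3$,
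\[
f=Fe^{-iX}=\binom{1+O(\theta^{l_0+1})}{O(\theta^{2l_0})}\,e^{\theta S_3},
\]
which is regular by (i) and (ii). Hence $M=FF^\sharp=ff^\sharp$ is regular, and $M(\theta+i\pi)=\sigma M(\theta)$. By (iii), $M$ is a covariant polynomial on $Q$. It has the required signs on both real sheets. So it defines a field obeying (A1)--(A3), (P1) and (P2).

\medskip\noindent
(b) \emph{Rank $r$ on the line implies (A4).} Every point of $Q$ with $\vec p^{\,2}\ne0$ is a complex rotation of a point on the line. These points are dense, so the rank is at most $r$ everywhere. If $\vec p^{\,2}=0$, complex rotations can scale $\vec p$ towards zero. The orbit of $p$ then has $(\pm1;\vec0)$ in its closure, so the rank at $p$ is at least $r$. Thus the field (\ref{constr}) is complete, and its hidden phase is $X$.

\medskip\noindent
(c) \emph{The hidden phase is an invariant.} Let $\psi'=P(i\partial)\psi$ be a local equivalence with $P$ rotation covariant. Then $PF=(Pf)e^{iX}$ is an amplitude of $\psi'$, and $Pf$ is regular. So $\psi'$ has the same $d$ and $X$.

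\medskip\noindent
(d) \emph{Counting.} For a single multiplet of spin $j$, each $\mathcal T_l$ with $0\le l\le2j$ has dimension one. A given $l\ge1$ occurs in Eq.~(\ref{X}) for $\lfloor(l-1)/2\rfloor$ values of $k$. The unitaries commuting with $d$ are scalars, and they leave $X$ fixed.

\medskip
Together with section 7 this gives the full classification.

\medskip\noindent
{\bf Theorem 2.} \emph{Fix a spin content $d$, with all spins integer or all half-integer. Consider the fields with this content that obey (A1)--(A4), (P1) and (P2), up to rotation covariant local equivalence. They correspond one to one to the elements of $\mathcal X_d$, up to conjugation by unitaries commuting with $d$. Only $X=0$ is relativistic, and $\mathcal X_d\ne0$ exactly when some spin exceeds 1. For one multiplet of spin $j$ the classes form a real vector space of dimension}
\begin{equation}\label{dim}
\sum_{l=1}^{2j}\Bigl\lfloor\frac{l-1}{2}\Bigr\rfloor=\Bigl\lfloor\frac{(2j-1)^2}{4}\Bigr\rfloor .
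\end{equation}

\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
j&0&1/2&1&3/2&2&5/2&3\\\hline
\text{free parameters}&0&0&0&1&2&4&6\\\hline
\end{array}
\]

The mechanism has a precedent in algebraic geometry. Schwarz found nontrivial $SL_2$-equivariant vector bundles over the adjoint representation, and they too are classified by gluing data at the fixed point [16]. The number (\ref{dim}) appears there as the complex dimension of the moduli space. Our proof does not use those results.

\section{Two explicit examples}

\subsection{A wave equation for spin 3/2}

Let $\vec S$ be the spin $3/2$ matrices, and let $a$ be real. With $h=\vec S\cdot\vec p$ and $E^2=1+\vec p^{\,2}$, define the polynomials
\begin{equation}
w=a^2\vec p^{\,2}E^2,\qquad\kappa=\tfrac16\,a^3E^4\,(13\,\vec p^{\,2}h-4h^3).
\end{equation}
Since $(13S_3-4S_3^3)/6={\rm sgn}\,S_3$, we have $\kappa^2=E^2w^3$. For two four-component fields $\psi_1=\varphi+\chi$ and $\psi_2=\varphi-\chi$, consider
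\begin{equation}\label{wave}
\begin{aligned}
i\partial_t\psi_1&=i\kappa\,\psi_1+(1-w+w^2)\,\psi_2,\\
i\partial_t\psi_2&=E^2(1+w)\,\psi_1-i\kappa\,\psi_2 ,
\end{aligned}
\end{equation}
with $\vec p=-i\nabla$. Its Hamiltonian obeys $H^2=-\kappa^2+E^2(1+w^3)=E^2$. As $\kappa$ is odd in $\vec p$, the equation is invariant under Eq.~(\ref{ni}). For $a=0$ it is the KG system of Ref.~[1].

On the line, put $y=ia\sinh\theta\cosh\theta\;{\rm sgn}\,S_3$. Then $y^\sharp=-y$, $y^2=-w$ and $i\kappa=-p_0y^3$. The function
\begin{equation}
F(\theta)=\binom{1+y+y^2}{(1+y)\cosh\theta}\,e^{\theta S_3}
\end{equation}
satisfies $HF=p_0F$. It obeys Eq.~(\ref{twist}) with $\eta={\rm diag}(1,-1)$, which exchanges $\varphi$ and $\chi$. It is injective, because $1+y+y^2=1$ wherever an eigenvalue of the lower entry vanishes. Finally, $FF^\sharp$ is the restriction of the polynomial
\begin{equation}
M(p)=\begin{pmatrix}1-w+w^2&p_0+i\kappa\\p_0-i\kappa&E^2(1+w)\end{pmatrix}M_0(p).
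\end{equation}
By section 5 and section 8(b), this $M$ defines a Fermi field that solves Eq.~(\ref{wave}) and obeys all our assumptions.

To first order, both entries of $F$ are $1+\theta S_3+ia\theta\,{\rm sgn}\,S_3$. The part of ${\rm sgn}\,S_3$ with $l=3$ gives
\begin{equation}
X(\theta)=-\frac{a\theta}{5}\,{\rm diag}(1,-3,3,-1).
\end{equation}
So the field is not relativistic for any $a\ne0$. By Theorem 2, this family exhausts the case of one spin $3/2$ multiplet.

\subsection{The sign cannot be omitted at spin 1}

Take two vector multiplets, so that $d$ acts on $\mathbb C^3\otimes\mathbb C^2$, with $\sigma=1$. Let $z={\rm diag}(e^{i\delta},e^{-i\delta})$ act on $\mathbb C^2$, with $e^{4i\delta}\ne1$. Define the unitary matrices $\Omega(\vec n)=1+\vec n\vec n^{\,T}\otimes(z-1)$ and $\Omega=\Omega(\hat z)$. Put
\begin{equation}
F(\theta)=\begin{pmatrix}\frac12(1+\cosh\theta)+\frac12(1-\cosh\theta)\,\Omega\\ \sinh^2\theta\\ \Omega\sinh^2\theta\end{pmatrix},\qquad D=d\oplus d\oplus d .
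\end{equation}
This function is axial, injective and $2\pi i$-periodic. The first diagonal block of $M=FF^\sharp$ is $1+\frac14(2-\Omega-\Omega^\dagger)\sinh^2\theta$. Every other block contains the factor $\sinh^2\theta$. Since only $l\le2$ occurs, (ii) and (iii) show that $M$ is a polynomial on $Q$. With section 8(b), it obeys (A1)--(A4).

Let $\tau$ exchange the two multiplets, so that $\tau\Omega\tau=\Omega^{-1}$. Let $\eta$ be $\tau$ combined with the exchange of the second and third blocks. Then $F(\theta+i\pi)=\eta F(\theta)\tau\Omega$, which gives (P1).

Suppose this field were relativistic. The derivation of Eq.~(\ref{boost}) did not use (P2), so that equation would hold. The matrix $F'_0$ intertwines the rotations of $D'$ with some representation of $SU(2)$ on $\mathbb C^6$, with generators $\vec S'$. By Eq.~(\ref{cpt}), $F_{\vec n}(i\pi)$ would be a fixed matrix times $e^{i\pi\vec n\cdot\vec S'}$.

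But the first block of $F_{\vec n}(i\pi)$ is $\Omega(\vec n)$. Hence
\[
\Omega(\hat x)^{-1}\Omega(\hat y)=e^{-i\pi S'_1}e^{i\pi S'_2}.
\]
The right side represents a half-turn, so its fourth power is 1. The left side has the eigenvalue $e^{i\delta}$. This contradiction shows that the field is not relativistic.

\section{Summary and discussion}

(a) For the fields considered here, Ni's proposal is a theorem up to spin 1, once the inversion is given its sign. No kinetic term has to be chosen, and no second frame is needed.

\medskip\noindent
(b) The inversion alone is not enough. Section 9.2 gives local spin 1 fields that have this symmetry and the relativistic dispersion law, but are not relativistic.

\medskip\noindent
(c) From spin $3/2$ on, even the inversion with its sign is not enough. The reason is that the first derivative of the amplitude at rest must be linear in the direction $\vec n$ if it comes from a boost generator. Rotation invariance only makes it odd in $\vec n$. Cubic dependence requires a spin operator of rank 3, which first exists at spin $3/2$. The hidden phase records this and the similar higher terms, and it is the only obstruction.

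\medskip\noindent
(d) Our hypothesis is much weaker than those of Refs.~[8--10], since it concerns one frame and one matrix inequality. Our class of theories is narrower than that of Refs.~[8,9], which includes interactions. We have proved nothing about interacting or massless fields. Nor have we derived the equality of $c$ for different energy bands. That cannot follow from these postulates, since each of two independent fields may have its own $c$.

\vskip.2in
\leftline{\bf References}
\begin{enumerate}
\item Ni, G.-j., Ten arguments for the essence of special relativity, arXiv preprint (June 2002).
\item Feshbach, H. \& Villars, F., Rev. Mod. Phys. 30, 24 (1958).
\item Borchers, H.-J. \& Buchholz, D., Commun. Math. Phys. 97, 169 (1985).
\item Bros, J. \& Epstein, H., Microcausality and energy-positivity in all frames imply Lorentz invariance of dispersion laws, hep-th/0204118.
\item Creminelli, P., Mancini, M. \& McBlain, W. P., Microcausality bounds on dispersion laws, arXiv:2611.17407; Pajer, E. \& Salehian, B., Microcausality bounds on real dispersion relations, arXiv:2611.38176.
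\item Bisognano, J. J. \& Wichmann, E. H., J. Math. Phys. 16, 985 (1975); 17, 303 (1976).
\item Casini, H., Wedge reflection positivity, arXiv:1009.3832.
\item Buchholz, D. \& Summers, S. J., Commun. Math. Phys. 155, 449 (1993).
\item Buchholz, D., Dreyer, O., Florig, M. \& Summers, S. J., Geometric modular action and spacetime symmetry groups, math-ph/9805026.
\item Gaier, J. \& Yngvason, J., Geometric modular action, wedge duality and Lorentz covariance are equivalent for generalized free fields, math-ph/9910032.
\item Yngvason, J., A note on essential duality, Lett. Math. Phys. 31, 127 (1994).
\item Bachas, C. P., Comment on the sign of the Casimir force, J. Phys. A 40, 9089 (2007).
\item Hanselka, C. \& Sinn, R., Positive semidefinite univariate matrix polynomials, arXiv:1707.08261.
\item Guido, D. \& Longo, R., Commun. Math. Phys. 172, 517 (1995).
\item Weinberg, S., Feynman rules for any spin, Phys. Rev. 133, B1318 (1964).
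\item Schwarz, G. W., Exotic algebraic group actions, C. R. Acad. Sci. Paris 309, 89 (1989); Kraft, H. \& Schwarz, G. W., Reductive group actions with one-dimensional quotient, Publ. Math. IH\'ES 76, 1 (1992).
\end{enumerate}

\end{document}
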